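# Emission of all supergravity fields from the D1D5 CFT

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonextremal JMaRT microstates of the D1D5 system radiate, and for minimally coupled scalars the CFT and gravity rates are known to agree. These scalars are 16 of the 256 polarizations of six-dimensional supergravity. We treat all 256. Supersymmetry reduces the coupling to flat space to one number per multiplet, which we compute for all partial waves and unequal charges. We then find the leading rate of every emission line. Some vertex operators mix under spectral flow, which adds a term absent for minimal scalars. The CFT and gravity give the same coefficient for this term. As an application we obtain the growth rates of gravitational instabilities of these geometries.

## 1 Introduction

The D1D5 system allows the decay of an individual black hole microstate to be followed in both gravity and field theory. The best understood examples are the horizonless nonextremal solutions of Jejjala, Madden, Ross and Titchener (JMaRT) [1]. A test scalar grows exponentially in their ergoregions [2], and this growth was identified with stimulated emission from the dual CFT state in [3]. Avery, Chowdhury and Mathur then coupled the CFT to flat space systematically and recovered the full scalar spectrum and rate [4]. The agreement was extended to the orbifolded solutions in [5, 6]. It was obtained from the worldsheet in [7], which also computed chiral primary correlators in these states in the AdS limit.

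The rates into flat space in these works are all for minimal scalars. Other fields obey coupled equations, and the factor describing their passage through the neck of the geometry was left undetermined in [4]. Coupled perturbations of the related five-dimensional black holes have recently been separated [8], but we know of no growth rate for a metric perturbation of a JMaRT solution.

Our goal is the emission rate for the whole supergravity multiplet, including gravitons, two-forms, vectors and fermions. The steps are as follows.

(i) We organize the waves in flat space into supermultiplets. That supersymmetry relates absorption probabilities was noticed in [9, 10]. We solve for one component of each multiplet and obtain the probability of crossing the neck for every field.

(ii) We use this probability to normalize the coupling to the CFT, which gives a rate formula for operators of any spin.

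(iii) We spectral flow the vertex operators. In [4] this produces only a phase. Here the top component of a multiplet also mixes with its chiral primary, and the extra term can dominate the rate.

(iv) We combine these results into a closed formula, (5.3), for the leading rate of every emission line.

(v) We derive the same formula in gravity, where it extends to all orbifold orders $k$. There the mixing comes from the rotation of the neck, and we fix its coefficient without using the CFT.

(vi) We evaluate the formula for the graviton multiplet and find explicit gravitational instabilities.

As in [2, 4], we work at large $N_1N_5$ and at leading order in the near-decoupling limit. We use first-order perturbation theory in the CFT and matched asymptotic expansions in gravity.

## 2 Coupling flat space fields to the CFT

We compactify type IIB theory on $T^4\times S^1$, with $y\sim y+2\pi R$, and keep the fields of six-dimensional supergravity. The extremal D1D5 string has metric

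$$ds^2=Z^{-1}(-dt^2+dy^2)+Z(dr^2+r^2d\Omega_3^2),\qquad Z^2=H_1H_5,\qquad H_i=1+\frac{Q_i}{r^2}.\tag{2.1}$$

The microstates are labelled by a positive integer $k$ and two positive odd integers $\alpha,\bar\alpha$, which are $m\pm n$ in the notation of [6]. They are nonextremal when $\alpha,\bar\alpha\geq3$. Define

$$L=(Q_1Q_5)^{1/4},\qquad q=\sqrt{Q_1/Q_5},\qquad \epsilon=\frac{L}{kR}.\tag{2.2}$$

We take $\epsilon\to0$ with $q$ and all quantum numbers fixed. The geometry then has a flat outer region, a neck at $r\sim L$, and an inner region. The inner region is a $\mathbb Z_k$ quotient of global $AdS_3\times S^3$, with the sphere angles shifted by spectral flow. It caps off at $r\sim\epsilon L$. Outside the cap the geometry is close to (2.1).

The string preserves four left and four right supercharges and the rotations $SU(2)_L\times SU(2)_R$. It also preserves a subgroup $Spin(4)\times Spin(4)$ of the duality group $Spin(5,5)$. The first factor is an $SU(2)\times SU(2)$ under which the left and right supercharges are doublets, and we call it *isospin*. The second commutes with the supercharges, and we call it *flavor*. The microstates preserve isospin, flavor, and the Cartan charges $m,\bar m$ of the rotations.

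### 2.1 The outer region

For a wave $e^{-i\omega t+i\lambda y}$ put $p_{L,R}=(\omega\pm\lambda)/2$ and $p^2=4p_Lp_R$. A wave that reaches infinity has $p_L,p_R>0$. The left supercharges then form a Clifford algebra, whose irreducible module consists of one rotation doublet and one isospin doublet. The same holds on the right. The one-particle states are the product of these two modules with a space on which the supercharges act trivially.

Take an irreducible piece of that space with spins $(j-\frac12,\bar\jmath-\frac12)$. The left half of the resulting multiplet has three components:

| component | $SU(2)_L$ spin | isospin | CFT weight $h$ |
|---|---|---|---|
| $O$ | $j$ | $0$ | $j$ |
| $\Psi$ | $j-\frac12$ | $\frac12$ | $j+\frac12$ |
| $X$ | $j-1$ | $0$ | $j+1$ |

There is no $X$ for $j=\frac12$. This is the content of the short CFT multiplet built on a chiral primary of weight $j$, whose weights appear in the last column. We call a product of a left and a right component a *channel*, and we write

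$$K=j+\bar\jmath,\qquad j_>=\max(j,\bar\jmath),\qquad j_<=\min(j,\bar\jmath).$$

To list the multiplets, note that the 256 polarizations make five $(2,0)$ tensor multiplets, four gravitino multiplets and one graviton multiplet. After removing the Clifford modules, these have spin $0$, $\frac12$ and $1$ under the $SO(3)$ that fixes the transverse momentum. A particle of spin $s$ has one partial wave for each $SO(4)$ representation that contains spin $s$. This gives the first three columns below, with $j,\bar\jmath\ge\frac12$. The last column is explained next.

| flavor | multiplet | number for each $(j,\bar\jmath)$ | $b$ |
|---|---|---|---|
| vector | $j=\bar\jmath$ | 4 | $1$ |
| spinor | $j-\bar\jmath=\pm\frac12$ | 2 + 2 | $q^{1/2}$ and $q^{-1/2}$ |
| singlet | $j-\bar\jmath=\pm1$ | 1 | $1$ |
| singlet | $j=\bar\jmath\ge1$ | 2 | $b_\pm$ |
| singlet | $j=\bar\jmath=\frac12$ | 1 | $2/(q+q^{-1})$ |

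The list matches the single-particle spectrum on $AdS_3\times S^3\times T^4$ [11], apart from the multiplets with $j=0$ or $\bar\jmath=0$. Those contain the chiral currents. Like the center-of-mass fields, their quanta have $p^2=0$ and cannot radiate. The minimal scalars are the $\Psi\bar\Psi$ channels of the first row, with orbital angular momentum $l=K-1$.

### 2.2 The intermediate region

The Killing spinors of (2.1) map linearized solutions to linearized solutions and preserve the ingoing boundary condition. The transmission matrix therefore commutes with the Clifford algebra, as well as with the rotations. It is the same for every channel of a multiplet, so it is enough to solve for one convenient channel.

We do this in Appendix A. For $pL\ll1$ the absorption probability is

$$P=\left[\frac{2\pi\,b\,(p_Lp_RL^2)^K}{(2j_>-1)!\,(2j_<)!}\right]^2,\tag{2.3}$$

with $b$ as in the table. The two singlet multiplets with $j=\bar\jmath\geq1$ mix, and their eigenvalues obey

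$$b_++b_-=\frac{K}{K-1}\,(q+q^{-1}),\qquad b_+b_-=\frac{K+1}{K-1}.\tag{2.4}$$

There is a nontrivial check. For $K=2$ the $X\bar X$ channels of these two multiplets are the s-wave fixed scalars that mix with the metric. Their cross sections, $4\pi P/\omega^3$, are predicted to be

$$\sigma_\pm=\frac{9\pi^3(Q_1Q_5)^3\,\omega^5}{64\left(Q_1+Q_5\mp\sqrt{Q_1^2-Q_1Q_5+Q_5^2}\right)^2}.\tag{2.5}$$

This is the zero-temperature limit of Eq. (30) of Krasnitz and Klebanov [12]. They solved the linearized Einstein equations, whereas we obtain (2.4) from different fields.

### 2.3 The interaction

Following [4], we replace the neck by a local interaction between the CFT and the flat-space fields. This interaction is independent of the CFT state, and it preserves the eight supersymmetries even when the state does not. Apart from minimal couplings to the currents, which do not radiate, it contains only gauge-invariant fields.

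A gauge-invariant flat-space field of dimension $2+\nu$, evaluated on the string, has spins $(\sigma,\bar\sigma)$ satisfying

$$\sigma+\bar\sigma\le\nu.\tag{2.6}$$

One checks this directly for scalars, spinors, field strengths, gravitino curvatures and the Weyl tensor, which have $\nu=0,\frac12,1,\frac32,2$. Each further derivative raises $\nu$ by one and $\sigma+\bar\sigma$ by at most one.

The coupling of such a field to an operator of dimension $\Delta$ has a coefficient of order $L^{\Delta+\nu}$. For the $O\bar O$ channel, (2.6) requires $\nu\ge K$. The unitarity bounds $h\ge j$, $\bar h\geq\bar\jmath$ require $\Delta\ge K$. The amplitude is thus $O(L^{2K})$, and only chiral primaries of weights $(j,\bar\jmath)$ contribute at this order. Equation (2.3) shows that the order is attained.

Invariance of the interaction means that acting with a supercharge on a channel is the same as acting with it on the corresponding operator. Since the multiplet is irreducible, the $O\bar O$ coupling determines all the others, with no further powers of $L$. The $\Psi$ channel couples to the spin $j-\frac12$ part of $G_{-1/2}O$. The $X$ channel couples to the spin $j-1$ part of $G_{-1/2}G_{-1/2}O$.

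The chiral primary may contain multi-particle terms, with coefficients suppressed by powers of $N_1N_5$. These do not affect absorption in the vacuum. In a heavy state they need more care, and we deal with them in Section 3.2.

### 2.4 Emission

We fix the strength of the coupling by matching to absorption, as is usual in effective theories of black holes [13]. Let a channel couple to a unit-normalized operator $\mathcal V$ of weights $(h,\bar h)$:

$$H_{\rm int}=\sum_\lambda\int d\omega\,\frac{g(p_L,p_R)}{\sqrt{4\pi^2R}}\;a^\dagger_{\omega\lambda}\int dy\,e^{-i\lambda y}\,\mathcal V(y)+{\rm h.c.}\tag{2.7}$$

The modes are normalized to $\delta(\omega-\omega')\delta_{\lambda\lambda'}$. By locality $g$ does not depend on $R$. A transition with matrix element $M=\langle f|\mathcal V(0)|i\rangle$ has rate $2\pi R|g|^2|M|^2$. An incoming mode carries flux $1/2\pi$, so it is absorbed with probability $4\pi^2R|g|^2\sum_f|M|^2\delta(\omega-E_f+E_i)$.

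The two-point function gives the matrix element between the vacuum and the descendant at levels $(N,\bar N)$:

$$|M|^2=R^{-2h-2\bar h}\,C_h(N)\,C_{\bar h}(\bar N),\qquad C_h(N)=\frac{(N+2h-1)!}{N!\,(2h-1)!}.\tag{2.8}$$

The extremal string is the limit $R\to\infty$. There $N\simeq Rp_L$ and $\bar N\simeq Rp_R$, and the density of levels at fixed $\lambda$ is $R/2$. Hence

$$P=2\pi^2|g|^2\,\frac{p_L^{2h-1}\,p_R^{2\bar h-1}}{(2h-1)!\,(2\bar h-1)!}.$$

Now eliminate $g$, and write the matrix element on the unit circle as a product $M_LM_R$. The rate of a transition is

$$\Gamma=\frac{P}{\pi R}\,F\bar F,\qquad F=\frac{(2h-1)!\,|M_L|^2}{x^{2h-1}},\qquad x=Rp_L,\tag{2.9}$$

with the analogous expression for $\bar F$.

## 3 The initial state, the final state, and the leading multiplet

### 3.1 The states

For $k=1$ the microstate is the NS vacuum flowed by $(\alpha,\bar\alpha)$. Emitting a quantum with charges $(m,\bar m)$ leaves the flow of a one-particle state with charges $(-m,-\bar m)$. Let the NS weights of that state be $(n,\bar n)$. Spectral flow shifts a weight by $\alpha$ times the charge. The outgoing momenta are therefore given by the upper signs in

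$$x\equiv kRp_L=\alpha m\mp n,\qquad \bar x\equiv kRp_R=\bar\alpha\bar m\mp\bar n.\tag{3.1}$$

The lower signs describe the second process of [4], in which a quantum already present in the cap escapes. The two NS amplitudes are Hermitian conjugates.

We have included $k$ for later use. In gravity, (3.1) is the spectrum of global $AdS_3\times S^3$ in the shifted coordinates, and the quotient keeps the modes with $x-\bar x\in k\mathbb Z$. Radiation requires $x,\bar x>0$. Its frequency and momentum are

$$\omega=\frac{x+\bar x}{kR},\qquad \lambda=\frac{x-\bar x}{kR}.\tag{3.2}$$

By a *line* we mean a choice of $x,\bar x,m,\bar m$ together with one state of isospin $(I,\bar I)$ and flavor. Several cap modes may lie on one line. We compute the sum $\Gamma$ of their rates, which does not depend on how higher-order effects split and mix them.

### 3.2 The leading multiplet

Put $j_0=|m|+I$ and $\bar\jmath_0=|\bar m|+\bar I$. We assume $j_0,\bar\jmath_0\geq\frac12$. This is automatic for the upper signs in (3.1), where $m,\bar m>0$.

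Call a multiplet *admissible* if it has a channel with the charges of the line. It must have the right flavor, and $j-j_0$ and $\bar\jmath-\bar\jmath_0$ must be nonnegative integers. The flavor imposes $|j-\bar\jmath|\le d$, where $d=0,\frac12,1$ for vector, spinor and singlet. Admissible multiplets exist when $j_0-\bar\jmath_0-d$ is an integer, and the smallest one has

$$j=\max(j_0,\ \bar\jmath_0-d),\qquad \bar\jmath=\max(\bar\jmath_0,\ j_0-d).\tag{3.3}$$

We call it the *leading multiplet*. An admissible multiplet has a mode on the line exactly when

$$N=n-j-I\ge0,\qquad \bar N=\bar n-\bar\jmath-\bar I\ge0.\tag{3.4}$$

So if any multiplet has such a mode, the leading one does.

Only the leading multiplet contributes at leading order. Every other admissible multiplet has $K$ larger by at least one, so its coupling is smaller by $\epsilon^2$. Rescattering off the background conserves the charges of the line and costs further powers of $\epsilon$.

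The multi-particle terms in its vertex operator also drop out. Such a term creates a single quantum only if all factors but one are replaced by expectation values. These are neutral under the symmetries of the background, so the remaining factor must carry the charges of the line. That factor belongs to a smaller multiplet, and no smaller multiplet is admissible.

Finally, (3.3) has $j=j_0$ or $\bar\jmath=\bar\jmath_0$. An $X$ component can therefore occur on at most one side.

## 4 Using spectral flow

We now set $k=1$. A single-particle chiral primary $|O\rangle$ is orthogonal to states of the form $J^+_{-1}|\cdot\rangle$, so $J^-_1|O\rangle=0$. The unitarity bound then implies that all positive modes annihilate it.

Spectral flow is an $SU(2)_L$ rotation by an angle proportional to $\alpha\log z$. Expanding the logarithm about the position of an operator gives its transformation [14],

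$$|\mathcal V\rangle\ \mapsto\ z^{\alpha J^3_0}\exp\left(\frac{\alpha}{z}J^3_1-\frac{\alpha}{2z^2}J^3_2+\cdots\right)|\mathcal V\rangle,\tag{4.1}$$

up to the sign convention for $\alpha$. No state in the module of $O$ has weight below $j$. The exponential thus acts trivially on $O$ and $\Psi$, and the prefactor gives the shift in (3.1). For $X$, exactly one more term survives, namely $J^3_1|X\rangle$.

To evaluate it we use the algebra in the normalization

$$\{G^{+A}_r,G^{-B}_s\}=\varepsilon^{AB}\big(L_{r+s}+(r-s)J^3_{r+s}\big)+\text{central},\qquad [J^+_n,G^{-A}_r]=G^{+A}_{n+r}.$$

Here $\varepsilon^{12}=1$, $(G^{+1}_r)^\dagger=G^{-2}_{-r}$ and $(G^{+2}_r)^\dagger=-G^{-1}_{-r}$. The central term vanishes for the modes we use. Take $|O\rangle$ to have charge $j$ and unit norm, and define

$$|v\rangle=G^{-1}_{-1/2}G^{-2}_{-1/2}|O\rangle,\qquad |u\rangle=L_{-1}J^-_0|O\rangle.$$

Commuting the modes to the right gives

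$$J^+_0|v\rangle=L_{-1}|O\rangle,\qquad J_0^+|u\rangle=2jL_{-1}|O\rangle,\qquad J_1^+|v\rangle=J^+_1|u\rangle=2j|O\rangle,$$

and

$$\langle v|v\rangle=\langle u|u\rangle=4j^2,\qquad\langle u|v\rangle=2j.$$

The normalized highest-weight state of spin $j-1$ is therefore

$$|X_{j-1}\rangle=\frac{|v\rangle-|u\rangle/2j}{\sqrt{4j^2-1}},\qquad J^+_1|X_{j-1}\rangle=\sqrt{\frac{2j-1}{2j+1}}\;|O\rangle.\tag{4.2}$$

It is a Virasoro primary, because the module has no state of spin $j-1$ at lower weight.

The modes $J^a_1$ form a vector operator. By the Wigner–Eckart theorem,

$$J^3_1|X_m\rangle=c\sqrt{j^2-m^2}\,|O_m\rangle,\qquad J_1^+|X_{j-1}\rangle=-c\sqrt{2j(2j-1)}\,|O_j\rangle,$$

with a common constant $c$, which (4.2) determines. On the cylinder, apart from the overall phase and an irrelevant sign, we find

$$X_m\ \mapsto\ X_m+\alpha\sqrt{\frac{j^2-m^2}{2j(2j+1)}}\;O_m.\tag{4.3}$$

A flat-space wave in the $X$ channel can thus create either an $X$ quantum or an $O$ quantum in the cap.

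## 5 The rate of emission

After spectral flow, every amplitude is a vacuum matrix element of the form (2.8). For the $O$ and $\Psi$ channels, (2.9) gives

$$F_O=\frac{(N+2j-1)!}{N!\,x^{2j-1}},\qquad F_\Psi=\frac{(N+2j)!}{N!\,x^{2j}},\tag{5.1}$$

with $N$ defined by (3.4).

The $X$ channel has two orthogonal final states on the same line. They are the level $N-1$ descendant of $X$ and the level $N$ descendant of $O$. Their probabilities add:

$$\begin{aligned}F_X&=\frac{(2j+1)!}{x^{2j+1}}\left[C_{j+1}(N-1)+\frac{\alpha^2(j^2-m^2)}{2j(2j+1)}\,C_j(N)\right]\\&=\frac{(N+2j-1)!}{N!\,x^{2j+1}}\Big[N(N+2j)+\alpha^2(j^2-m^2)\Big].\end{aligned}\tag{5.2}$$

We now insert (2.3) and sum over the channels of the leading multiplet (3.3). The rate of the line is

$$\boxed{\ \Gamma=\frac{4\pi B}{kR}\left[\frac{(\epsilon^2x\bar x)^K}{(2j_>-1)!\,(2j_<)!}\right]^2F\,\bar F\ }\tag{5.3}$$

where

$$F=\begin{cases}F_\Psi,& I=\frac12,\\ F_O,& I=0,\ |m|=j,\\ F_O+F_X,& I=0,\ |m|<j,\end{cases}\tag{5.4}$$

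and $\bar F$ is the same function of the barred quantities. The constant $B$ is $b^2$, or $b_+^2+b_-^2$ when there are two multiplets. We have displayed the dependence on $k$, which is derived in the next section.

For minimal scalars, $2j=2\bar\jmath=l+1$ and $F=F_\Psi$. Then (5.3) becomes

$$\Gamma=\frac{4\pi}{kR\;l!^2}\,(\epsilon^4x\bar x)^{l+1}\binom{N+l+1}{N}\binom{\bar N+l+1}{\bar N}.\tag{5.5}$$

This is the rate of [4] for $k=1$, and twice the growth rate in Eq. (2.69) of [6] for general $k$.

The mixing term can be much larger than the others. Take $k=1$ and $\alpha=5$, and consider a line of vector flavor with $I=\bar I=0$, $m=\frac12$, $\bar m=\frac32$ and $N=0$. Then $j=\frac32$ and $x=1$, so $F_X=50F_O$. All of $F_X$ comes from the mixing. Keeping only the phase in (4.1) would make this rate 51 times too small.

## 6 Emission in the gravity description

We now derive (5.3) from linearized supergravity, for any $k$. The inner modes are the Kaluza–Klein fields of $AdS_3\times S^3$, with the weights listed in Section 2.1 [11] and the frequencies (3.1).

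The complex frequencies on a line are the eigenvalues of $\omega+\mathsf H\pm\frac i2\mathsf W$. Here $\mathsf H$ is a Hermitian matrix of level shifts, and $\mathsf W$ is the positive matrix of fluxes at infinity. The upper sign applies to bosonic emission lines, whose modes have negative norm. Since $\mathsf H$ drops out of the imaginary part of the trace,

$$\Gamma={\rm tr}\,\mathsf W=2\sum_{\rm modes}|{\rm Im}\,\omega|.\tag{6.1}$$

For fermions ${\rm tr}\,\mathsf W$ is again the spontaneous emission rate, but Pauli blocking prevents growth.

### 6.1 Leakage through the static neck

First approximate the geometry outside the cap by (2.1). Each Kaluza–Klein field then leaks only into its own channel.

The isometries act on the leading falloff of a field as on a density of weights $(h,\bar h)$. For a unit-norm mode at levels $(N,\bar N)$, the squared falloff coefficient is thus proportional to $C_h(N)C_{\bar h}(\bar N)$. Restoring dimensions, the rate has the form

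$$\Gamma=f(p_L,p_R)\,(kR)^{1-2h-2\bar h}\,C_h(N)\,C_{\bar h}(\bar N),$$

where $f$ depends only on the static string.

To find $f$ we use the travel-time argument of [15]. Let $kR\to\infty$ at fixed momenta, so that $N\simeq x$ and $\bar N\simeq\bar x$ are large. The mode becomes a wave bouncing in a long throat. The level spacing at fixed $\lambda$ is $2/kR$, so the period is $\pi kR$. By reciprocity the wave loses a fraction $P$ at each bounce, and $\Gamma\to P/\pi kR$. This fixes $f$, and for every $N,\bar N$ we get

$$\Gamma=\frac{P}{\pi kR}\;\frac{(N+2h-1)!}{N!\,x^{2h-1}}\;\frac{(\bar N+2\bar h-1)!}{\bar N!\,\bar x^{2\bar h-1}}.\tag{6.2}$$

Applied to the modes of the leading multiplet, this reproduces (5.3), except for the $\alpha^2$ term in (5.2).

### 6.2 The effect of rotation

Outside the cap, the microstate differs from (2.1) by two kinds of terms; see Eqs. (2.2) and (2.35) of [6]. Terms linear in the angular momenta have relative size $\epsilon$ in the neck. All other terms have size $\epsilon^2$ or less. We must check whether these small terms can feed a channel that escapes more easily.

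A mode of dimension $\Delta=h+\bar h$ has size $\epsilon^\Delta$ in the neck. A perturbation of size $\epsilon^s$ converts it into an outgoing wave. The amplitude is an overlap with the corresponding incoming wave, whose size in the neck is at most $\epsilon^{\sigma+\bar\sigma}$ by (2.6). The conversion amplitude is therefore

$$O\big(\epsilon^{\Delta+s+\sigma+\bar\sigma}\big),\tag{6.3}$$

to be compared with the leading amplitude $\epsilon^{2K}$. Mixing within the cap is already accounted for, since the Kaluza–Klein fields are decoupled there.

Modes on the line have $\Delta\ge K+I+\bar I$. A channel in an admissible multiplet $(j',\bar\jmath')$ with $t$ components of type $X$ has $\sigma+\bar\sigma=K'-I-\bar I-t$. The exponent in (6.3) is thus at least

$$2K+s+(K'-K)-t.$$

If $t=2$, then $(j'-1,\bar\jmath'-1)$ is also admissible, so $K'\geq K+2$. For $s\ge1$ the exponent can therefore equal $2K$ only when $s=1$, $t=1$ and $K'=K$. The only correction that matters is the conversion of $O$ into $X$ within the leading multiplet, at first order in the rotation.

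Symmetry determines this conversion up to a constant. Suppose it occurs on the left.

- Only the $SU(2)_L$ angular momentum can lower the left spin, so the amplitude is linear in $\alpha/kR$.
- The perturbation is the third component of a vector, which gives a factor $\sqrt{j^2-m^2}$.
- The perturbation has one null leg along the string, and $\alpha/kR$ boosts like $p_L$. At leading order, boost invariance and dimensional analysis allow only the combination $\alpha/x$.

The ratio of the converted flux to the direct flux is thus $\gamma\,\alpha^2(j^2-m^2)/x^2$, and

$$F_X=\frac{(N+2j-1)!}{N!\,x^{2j+1}}\Big[N(N+2j)+\gamma\,\alpha^2(j^2-m^2)\Big].\tag{6.4}$$

The conversion takes place outside the cap. The constant $\gamma$ may depend on the multiplet, but not on $\alpha$, $\bar\alpha$, $k$, the overtones or the choice of sign in (3.1).

### 6.3 Fixing the coefficient

We may therefore compute $\gamma$ on the two-charge solution $\alpha=\bar\alpha=k=1$ [16], using the lower signs in (3.1). This asymptotically flat solution has exact Killing spinors. The left supercharges map quasinormal modes to quasinormal modes with exactly the same complex frequency.

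These modes form Clifford modules. Each module has an isospin doublet at some charge $m_0$ and two isospin singlets at $m_0\pm\frac12$. At fixed $x$ and fixed right-moving labels, this gives an exact sum rule:

$$\Gamma_{I=0}(m)=\Gamma_{I=1/2}(m-\tfrac12)+\Gamma_{I=1/2}(m+\tfrac12).\tag{6.5}$$

Choose $0<m<j$. Then (3.3) shows that the leading multiplet is fixed by the right-moving labels, so it is the same for all three lines. The singlet line has $n=j+N$ and $x=n+m$. The two doublet lines have overtones $N$ and $N-1$.

Cancel the common factors, including $(N+2j-1)!/(N!\,x^{2j+1})$, and use $N(N+2j)=n^2-j^2$. The sum rule becomes

$$x^2+n^2-j^2+\gamma(j^2-m^2)=x(N+2j)+xN=2nx.$$

Since $x=n+m$, we have $x^2+n^2-m^2=2nx$ identically. What remains is $(\gamma-1)(j^2-m^2)=0$, so

$$\gamma=1.\tag{6.6}$$

Thus (6.4) equals the CFT result (5.2). This completes the gravity derivation of (5.3) for all $\alpha$, $\bar\alpha$ and $k$.

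## 7 Gravitational emission from the nonextremal microstate

Consider the flavor-singlet lines with $I=\bar I=0$ and

$$m=j=\tfrac12(K+1),\qquad \bar m=\bar\jmath=\tfrac12(K-1),\qquad N=\bar N=0,\qquad K\ge2.$$

They belong to the six-dimensional graviton multiplet. For $Q_1=Q_5$ they perturb only the metric and the self-dual three-form, so they are modes of minimal supergravity. Their momenta are

$$x=\tfrac12(\alpha-1)(K+1),\qquad\bar x=\tfrac12(\bar\alpha-1)(K-1),$$

subject to $x-\bar x\in k\mathbb Z$. By (3.4) each line carries a single mode, so (5.3) gives its growth rate:

$${\rm Im}\,\omega=\frac{2\pi}{kR}\;\frac{\epsilon^{4K}\,x^K\,\bar x^{K+2}}{K(K-1)\,(K-1)!^2}.\tag{7.1}$$

The simplest nonextremal solution has $k=1$ and $\alpha=\bar\alpha=3$. Its $K=2$ mode has

$$\omega R\simeq4,\qquad\lambda R=2,\qquad {\rm Im}\,\omega\simeq\frac{9\pi\,(Q_1Q_5)^2}{R^9}.\tag{7.2}$$

The first unstable minimal scalar on this background has $l=2$, and it grows more slowly by a factor of order $\epsilon^4$.

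For general $k$, take $K$ large and choose $0\le N<k$ so that $x-\bar x\in k\mathbb Z$, with $x$ still positive. The line may now carry several modes, but (6.1) shows that at least one of them grows. Every nonextremal solution with $\alpha,\bar\alpha\ge3$ therefore has a gravitational instability when $\epsilon$ is small enough.

## 8 Discussion

We have extended the agreement between CFT emission and ergoregion instability from minimal scalars to the whole supergravity multiplet. The neck enters through the constants $b$, which are known in closed form. The microstate enters through (3.1) and the mixing term in (5.2).

Both derivations use the same absorption probability, so its normalization is an input to the comparison. The dependence on the state is a real test. In particular, the mixing coefficient follows from the $\mathcal N=4$ current algebra on one side, and from rotation of the neck and Killing spinors on the other. The CFT calculation uses only the algebra and a two-point function, so it does not require the orbifold point. For K3 the same formulas hold with twenty multiplets of vector flavor and none of spinor flavor.

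The results have three limitations. First, they are leading-order asymptotics in $\epsilon$, and we have not proved bounds on the errors. Second, the CFT derivation is for $k=1$, while for $k>1$ the formula rests on the gravity derivation. Third, when several modes share a line we obtain only the sum of their growth rates. Separating them would require the level shifts $\mathsf H$. For minimal scalars this is avoided by separating the wave equation, and the methods of [8] may allow the same for some of the other fields.

## Appendix A Wave equations in the neck

The string (2.1) is boost invariant, so we set $\lambda=0$ and $\omega=p$. Primes denote derivatives with respect to $\rho=\log r$.

### A.1 Minimal scalars

Several of the equations below take the form

$$-\Phi''+U\Phi=p^2r^2H_1H_5\,\Phi,\tag{A.1}$$

where $U$ is a symmetric matrix that tends to $K^2$ at both ends. For small $p$ the outer solution is $J_K(pr)\,v$, with $v$ a constant vector. The ingoing inner solution is $H^{(1)}_K(pL^2/r)\,c$.

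In the neck we set $p=0$. Suppose the solution behaving as $r^Kv$ at large $r$ behaves as $r^K\,\mathsf b\,v$ at small $r$. Matching gives

$$\frac{(p/2)^K}{K!}\,\mathsf b\,v=-\frac i\pi\,(K-1)!\left(\frac{2}{pL^2}\right)^Kc.$$

The incoming amplitude is $v/2$, and the two Hankel functions carry equal flux. Up to a phase, the transmission matrix is

$$\frac{2\pi\,(p^2L^2/4)^K}{(K-1)!\,K!}\;\mathsf b.\tag{A.2}$$

This is (2.3) for integer $K$. A minimal scalar $\Phi\,Y_l/r$ has $U=(l+1)^2$, so $b=1$.

### A.2 Two-forms

For $y$-independent fields, the ten chiral two-forms reduce to ten five-dimensional vectors. With the scalar matrix $\mathcal M\in SO(5,5)$, they have the standard Lagrangian [17]

$$\sqrt{-g}\,\Big[\tfrac18{\rm tr}\,\partial\mathcal M\,\partial\mathcal M^{-1}-\tfrac14g^{yy}\mathcal M_{\Lambda\Sigma}F^\Lambda_{\mu\nu}F^{\Sigma\,\mu\nu}\Big].$$

The Chern–Simons term involves the Kaluza–Klein vector and does not affect the fluctuations below.

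The background is a boost of rapidity $\varphi$, with $e^{2\varphi}=H_1/H_5$, and has potentials $dt/H_1$ and $dt/H_5$. The dressed anti-self-dual combination of their field strengths is $f_{rt}=-\sqrt2\,\partial_r\varphi/Z$.

The $\Psi\bar\Psi$ channels of the flavor singlets have isospin $(\frac12,\frac12)$. For each isospin state there is one scalar $\chi$ and one vector $A$, with $F=dA$. The scalar is a second boost, which mixes $F$ with $f$. The kinetic terms become

$$(\partial\chi)^2+\cosh^2\!\chi\,(\partial\varphi)^2,\qquad \cosh2\chi\,(F^2+f^2)+2\sinh2\chi\;F\cdot f.$$

To quadratic order,

$$\mathcal L=-\sqrt{-g}\,\Big[(\partial\chi)^2+\chi^2(\partial\varphi)^2+\tfrac14g^{yy}\big((F+2\chi f)^2-2\chi^2f^2\big)\Big].\tag{A.3}$$

**Vector harmonics.** Take $A=a(r)V$, where $V$ is a transverse harmonic on $S^3$ with curl eigenvalue $\pm K$. It has spins $(\frac K2,\frac K2-1)$ or the reverse, so it belongs to a multiplet with $|j-\bar\jmath|=1$. The scalar is not excited, and

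$$\mathcal L\propto r(\partial_ra)^2+K^2a^2/r-p^2Z^2r\,a^2.$$

This gives (A.1) with $U=K^2$, so $b=1$.

**Scalar harmonics.** Take harmonics of degree $K-1$, which belong to $j=\bar\jmath=K/2$, and put $\Lambda=K^2-1$. For $K\ge2$ we gauge away the angular part of $A$. Introducing an auxiliary field $\Pi$, the Lagrangian becomes

$$\begin{aligned}\mathcal L={}&Z^2r^3\dot\chi^2-r^3(\partial_r\chi)^2-\Lambda r\chi^2-3r^3(\partial_r\varphi)^2\chi^2\\&+\Pi\,(\partial_rA_t-\dot A_r+2\chi f_{rt})-\frac{\Pi^2}{2Z^2r^3}+\frac\Lambda2\big(Z^2rA_t^2-rA_r^2\big).\end{aligned}$$

Eliminate $A_t$ and $A_r$, and write $\chi=\Phi_1/r$ and $\Pi=\sqrt{2\Lambda}\,Zr\,\Phi_2$. The result is (A.1) with

$$U=\begin{pmatrix}K^2+3\delta^2&2\sqrt\Lambda\,\delta\\ 2\sqrt\Lambda\,\delta&\Lambda+w^2-w'\end{pmatrix},\qquad \delta=\varphi',\qquad w=(\log Zr)'.\tag{A.4}$$

The functions $\tau_\pm=w\pm\delta$ equal $(r^2-Q_i)/(r^2+Q_i)$ for $i=1,5$. They obey $\tau_\pm'=1-\tau_\pm^2$, so $\delta'=-2w\delta$ and $w'=1-w^2-\delta^2$. With these identities, substitution shows that

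$$\Phi_\pm=r^Ke^{\pm\varphi}\begin{pmatrix}\sqrt\Lambda\\ \pm(K-\tau_\pm)\end{pmatrix}\tag{A.5}$$

solve (A.1) at $p=0$. The pair $(e^\varphi,\tau_\pm)$ runs from $(1,1)$ at infinity to $(q,-1)$ at $r=0$. Hence

$$\mathsf b=\frac12\begin{pmatrix}q+q^{-1}&\beta(q-q^{-1})\\ \beta(q-q^{-1})&\beta^2(q+q^{-1})\end{pmatrix},\qquad\beta^2=\frac{K+1}{K-1}.\tag{A.6}$$

The trace and determinant of this matrix give (2.4).

For $K=1$, Gauss's law sets $\Pi=0$, and only the scalar remains, with $U=1+3\delta^2$. Its zero-frequency solution is $r(Q_5e^\varphi+Q_1e^{-\varphi})$. This gives $b=2/(q+q^{-1})$.

### A.3 Vectors

The flavor spinors contain the sixteen vectors. It is convenient to use the F1–NS5 frame, in which

$$ds^2_{\rm string}=H_1^{-1}(-dt^2+dy^2)+H_5(dr^2+r^2d\Omega_3^2),\qquad e^{2\phi}=H_5/H_1,$$

and the three-form $H$ has magnetic part $2Q_5\,{\rm vol}(S^3)$. Eight of the vectors have the quadratic Lagrangian [17]

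$$-\tfrac12\sqrt{-g}\,e^{-2\phi}\big(|F|^2\pm\langle H,A\wedge F\rangle\big),$$

four with each sign. The other eight follow from the duality that exchanges $H_1$ and $H_5$.

Take $A=a(r)V$, with $V$ transverse. The flux term is proportional to $a^2\,\partial_r(1/H_5)$, and after an integration by parts it completes a square:

$$\mathcal L\propto\frac r{H_5}\Big(\partial_ra+\frac\kappa ra\Big)^2-p^2H_1r\,a^2.\tag{A.7}$$

Here $\kappa$ is plus or minus the curl eigenvalue of $V$.

Consider $\kappa>0$. The field has dimension $\kappa$ in the throat and spins $(\frac\kappa2,\frac\kappa2-1)$ or the reverse. It is the $O\bar\Psi$ or $\Psi\bar O$ channel of a multiplet with $K=\kappa-\frac12$, and every spinor multiplet has such a channel. With $a=r^{-1/2}\xi$, the equation of motion is

$$\partial_r\xi+\frac Kr\xi=pH_5\,\eta,\qquad \partial_r\eta-\frac Kr\eta=-pH_1\,\xi,\tag{A.8}$$

and the flux is proportional to ${\rm Im}\,\xi^*\eta$. Writing $z=pL^2/r$, the solutions are

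$$\text{outer:}\quad(\xi,\eta)=\sqrt{pr}\,\big(J_{K+1/2}(pr),\ J_{K-1/2}(pr)\big),$$

$$\text{inner:}\quad(\xi,\eta)=c\sqrt z\,\big(q^{-1/2}H^{(1)}_{K-1/2}(z),\ q^{1/2}H^{(1)}_{K+1/2}(z)\big).$$

In the neck $\eta\propto r^K$. Matching this power gives the transmission amplitude

$$2|c|=\frac{2\pi\,q^{-1/2}\,(p^2L^2/4)^K}{(K-\frac12)!^2}.\tag{A.9}$$

Since $2j_>-1=2j_<=K-\frac12$, this is (2.3) with $b=q^{-1/2}$. The dual vectors have $b=q^{1/2}$, which completes the table in Section 2.1.
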